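# The unstable spectrum of subcritical stationary solutions in the parametrically driven, damped nonlinear Dirac equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The parametrically driven, damped nonlinear Dirac equation has two branches of stationary solitons. For the cubic equation on the line, the subcritical branch is known to carry at least one real unstable eigenvalue. The known argument counts eigenvalues modulo two and relies on the explicit soliton.

We strengthen this result in three directions. First, we prove that every subcritical solitary wave is spectrally unstable, in any dimension and for any nondecreasing scalar nonlinearity, and nonlinearly unstable when the nonlinearity is smooth. Second, for the cubic equation on the line and all admissible parameters, we show that there is exactly one positive eigenvalue. It is algebraically simple, and we determine it up to absolute constants. Third, we exclude all other unstable spectrum in an explicit region of strong damping, and for arbitrary damping in the weakly relativistic regime. There the soliton is a saddle with one unstable direction.

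## 1. Introduction

Nonlinear Dirac equations (NLDE) describe localized waves in waveguide arrays and honeycomb lattices. In such media, a parametric force can make up for dissipative losses. A basic model, introduced in [1], is

$$
i\gamma^\mu\partial_\mu\Psi-\Psi+(\bar\Psi\Psi)\Psi=re^{-2i\Omega t}\Psi^\star-i\rho\gamma^0\Psi,\qquad \gamma^0=\sigma_3,\quad \gamma^1=i\sigma_2, \tag{1}
$$

with $r>\rho>0$ and $\Omega>0$. Put

$$
h=\sqrt{r^2-\rho^2},\quad \omega=\Omega+h,\quad \tilde\omega=\Omega-h,\quad \beta=\sqrt{1-\omega^2},\quad \lambda=\sqrt{\tfrac{1-\omega}{1+\omega}},\quad re^{i\Theta}=-h+i\rho .
$$

The subcritical soliton exists when $\omega<1$, which we assume throughout. It is $\Psi_-=e^{-i(\Omega t+\Theta/2)}(\psi,i\chi)^T$, where

$$
\psi=\frac{\sqrt{2(1+\omega)}\,\beta\cosh\beta x}{1+\omega\cosh2\beta x},\qquad \chi=\lambda\tanh(\beta x)\,\psi . \tag{2}
$$

Sánchez-Rey, Mellado-Alcedo and Quintero [2] found a real unstable eigenvalue of $\Psi_-$ numerically. Carreño-Navas [3] established its existence along the whole branch, by combining asymptotics at the two ends with a continuation modulo two. That argument does not give the number of unstable eigenvalues, their size away from the ends, or nonlinear instability.

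For the undriven equation, Aldunate, Ricaud, Stockmeyer and Van Den Bosch [4] excluded real unstable eigenvalues for $\omega>0.297$ and confined the complex ones. Weakly relativistic undriven waves are studied in [5, 6].

We consider the more general equation

$$
iU_t=(D-\Omega)U-f(U^*\gamma^0U)\gamma^0U+r\overline U-i\rho U,\qquad U(t):\mathbb R^d\to\mathbb C^n . \tag{3}
$$

Here $D=\sum_jA_j\partial_j+\gamma^0$. The matrices $A_1,\dots,A_d,\gamma^0$ are real, orthogonal and pairwise anticommuting, with $A_j$ antisymmetric and $\gamma^0$ symmetric. We assume that $f\in C^1(\mathbb R)$, $f(0)=0$ and $f'\ge0$. Equation (1) is the case $d=1$, $A_1=i\sigma_2$, $f(s)=s$, with $\Psi=e^{-i\Omega t}(U_1,iU_2)^T$.

A *subcritical solitary wave* is a stationary solution $e^{-i\Theta/2}\phi$, where $\phi\in H^1(\mathbb R^d,\mathbb R^n)$ is nonzero, continuous, tends to zero at infinity and solves

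$$
H\phi=\omega\phi,\qquad H=D-f(N)\gamma^0,\qquad N=\phi^T\gamma^0\phi .
$$

Any localized wave of the usual Soler model with frequency $\omega$ gives such a $\phi$. One splits it into real and imaginary parts, which doubles the number of components. Examples are the three-dimensional ground and excited states of [7, 8].

Substituting $U=e^{-i\Theta/2}(\phi+a+ib)$ and keeping linear terms, we obtain $\partial_t(a,b)^T=\mathcal L(a,b)^T$, with

$$
\mathcal L=\begin{pmatrix}0&L_0\\-L_1&-2\rho\end{pmatrix},\qquad L_0=H-\tilde\omega,\qquad L_1=H-\omega-Q .
$$

Here $Q=qq^T$ and $q=\sqrt{2f'(N)}\,\gamma^0\phi$. Following the treatment of the Schrödinger case in [9], we set $\kappa=\nu(\nu+2\rho)$. Then $(a,\nu b)$ is an eigenvector of $\mathcal L$ with eigenvalue $\nu\ne0$ exactly when

$$
a=L_0b,\qquad L_1a=-\kappa b . \tag{4}
$$

The spectral parameter $\Lambda$ of [3] is given by $\kappa=\beta^2\Lambda^2$. We write

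$$
P(E)=(E-\omega)(E-\tilde\omega)=(E-\Omega)^2-h^2,\qquad F_\kappa(E)=\frac{E-\tilde\omega}{P(E)+\kappa}.
$$

The paper is organized as follows.

1. Section 2 proves spectral and nonlinear instability for Eq. (3) (Theorems 1 and 2).
2. Section 3 reduces the linearization of Eq. (1) to scalar Schrödinger operators.
3. Section 4 proves that $\Psi_-$ has exactly one positive eigenvalue, and estimates it (Theorem 8).
4. Section 5 excludes oscillatory instabilities in two regimes (Theorem 11) and describes the dynamics near $\Psi_-$ there (Corollary 12).

## 2. Instability in arbitrary dimension

We begin with a Dirac counterpart of the counts of Jones [10] and Grillakis [11]. The Morse indices of $L_0$ and $L_1$ are infinite, so we count with an auxiliary operator that is a compact perturbation of the identity.

By Weyl's theorem, $\sigma_{ess}(H)=\mathbb R\setminus(-1,1)$. Also $-\omega<\tilde\omega<\omega<1$. Let $m_1$ be the number of eigenvalues of $H$ in $(\tilde\omega,\omega)$, with multiplicity, and let $m_2=\dim Q\ker(H-\omega)$.

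**Theorem 1.** *For every subcritical solitary wave of (3), $m_2\ge1$, and $\mathcal L$ has at least $m_1+m_2$ positive eigenvalues, counted with geometric multiplicity.*

**Proof.** Suppose that $Q\phi=0$. Then $f'(N)N\equiv0$. The range of $N$ is an interval with $0$ in its closure, so $f(N)\equiv0$. This gives $D\phi=\omega\phi$, which is impossible. Hence $m_2\ge1$.

Let $\Pi$ be the spectral projection of $H$ on $(\tilde\omega,\omega]$, which has finite rank. Define

$$
K^\perp(\kappa)=q^TF_\kappa(H)(1-\Pi)q,\qquad \kappa\ge0,
$$

with the convention $F_0(\tilde\omega)=0$. This operator is self-adjoint, and it is compact because $q$ vanishes at infinity. Since $P$ has a positive lower bound on $\sigma(H)\setminus[\tilde\omega,\omega]$, it is norm continuous on $[0,\infty)$. It tends to zero as $\kappa\to\infty$.

On $L^2(\mathbb R^d)\oplus\operatorname{Ran}\Pi$, consider the self-adjoint operator

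$$
\mathcal T(\kappa)=\begin{pmatrix}1-K^\perp(\kappa)&-q^T\\-\Pi q&H-\omega+\kappa L_0^{-1}\end{pmatrix}.
$$

It is the identity plus a compact operator. It is positive definite for large $\kappa$, because $L_0^{-1}\ge1/(2h)$ on $\operatorname{Ran}\Pi$.

For small $\varepsilon>0$, the quadratic form of $\mathcal T(0)$ at $(\varepsilon q^Ta_0,a_0)$ is at most

$$
\langle a_0,(H-\omega)a_0\rangle-\varepsilon\|q^Ta_0\|^2 .
$$

This is negative unless $a_0\in\ker(H-\omega)\cap\ker Q$. So the lowest $m_1+m_2$ min–max values of $\mathcal T(\kappa)$ are negative at $\kappa=0$. By continuity, each of them vanishes at some $\kappa>0$.

If $(s,a_0)\in\ker\mathcal T(\kappa)$, put

$$
b=L_0^{-1}a_0+(P(H)+\kappa)^{-1}(1-\Pi)qs,\qquad a=L_0b .
$$

The first row of $\mathcal T$ gives $q^Ta=s$. The second gives $(P(H)+\kappa)b=qs=Qa$, which is (4). The map $(s,a_0)\mapsto a$ is injective, since $(s,a_0)=(q^Ta,\Pi a)$. Finally, $\nu=\sqrt{\rho^2+\kappa}-\rho>0$. ∎

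The next result adapts an argument of Henry [12, Theorem 5.1.5]. It shows that the instability is not a drift along a symmetry orbit.

**Theorem 2.** *Assume also that $f\in C^\infty$, and let $l>d/2$ be an integer. For every subcritical solitary wave there is $\varepsilon_0>0$ with the following property. Some solutions of (3) that start arbitrarily close to it in $H^l$ reach $H^l$-distance $\varepsilon_0$ from the set of all stationary solutions.*

**Proof.** By elliptic regularity, $\phi$ and the eigenfunctions of Theorem 1 belong to every Sobolev space. Since $H^l$ is an algebra, the time-one map of the perturbation is smooth near zero. It has the form $v\mapsto Vv+O(\|v\|^2)$, with $V=e^{\mathcal L}$.

The spectral radius $R$ of $V$ exceeds $1$, and $\|V^j\|\le CR^{3j/2}$. A point of $\sigma(V)$ of modulus $R$ is an approximate eigenvalue. Taking the real or imaginary part of an approximate eigenvector, we find for each integer $m\ge1$ a real $\xi$ such that

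$$
\|V^j\xi\|\le2R^j\quad(0\le j\le m+1),\qquad \|V^{m+1}\xi-V^m\xi\|\ge\tfrac14(R-1)R^m .
$$

Let $v_j$ be the iterates of $v_0=\delta R^{-m}\xi$. If $\|v_i\|\le3\delta R^{i-m}$ for all $i<j$, then

$$
\|v_j-V^jv_0\|\le C\sum_{i<j}R^{3(j-1-i)/2}\|v_i\|^2\le C'\delta^2R^{2(j-m)} .
$$

For small $\delta$, independent of $m$, this closes the induction up to $j=m+1$. It also gives $\|v_{m+1}-v_m\|\ge\delta(R-1)/8$.

If a stationary solution lies within $\varepsilon\le\delta$ of the solution at time $m$, the Lipschitz property of the time-one map gives $\|v_{m+1}-v_m\|\le C''\varepsilon$. Thus $\varepsilon$ is bounded below independently of $m$, while $\|v_0\|\to0$ as $m\to\infty$. ∎

## 3. Scalar reduction of the Gross–Neveu problem

From now on we study Eq. (1), so that $\phi=(\psi,\chi)^T$. Let $\theta=\arctan(\chi/\psi)$ and $\vartheta=\arccos\omega$. From (2),

$$
N=\frac{2\beta^2}{1+\omega\cosh2\beta x},\qquad g:=2|\phi|^2=\frac{N(2-N)}{\omega},\qquad Y:=2\theta'=\frac{2\beta^2}{\omega+\cosh2\beta x}=\frac{2\omega N}{2-N},
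$$

$$
\cos2\theta=\omega+\tfrac12Y,\qquad Y'=-2Y\sin2\theta,\qquad \theta'=\omega-(1-N)\cos2\theta . \tag{5}
$$

We also set $p=2\Omega+Y$ and $p_0=2\omega+Y=2\cos2\theta$. Since $\theta(\pm\infty)=\pm\vartheta/2$ and $0<Y\le2(1-\omega)$,

$$
\int Y=2\vartheta,\qquad \int p_0Y=4\beta,\qquad 2\Omega<p\le2(1-h).
$$

We express spinors in the orthonormal frame

$$
e_1=(\cos\theta,-\sin\theta)^T=\gamma^0\phi/|\phi|,\qquad e_2=(\sin\theta,\cos\theta)^T .
$$

By the last identity in (5), the lower diagonal entry of $H$ becomes constant:

$$
H=\begin{pmatrix}\omega-Y&T^*\\T&-\omega\end{pmatrix},\qquad Q=\begin{pmatrix}g&0\\0&0\end{pmatrix},\qquad T=-\partial_x+(1-N)\sin2\theta .
$$

Define the Schrödinger operators $\mathcal A=T^*T-2\omega Y$ and $\mathcal A_1=\mathcal A-2\omega g$. Their essential spectrum is $[\beta^2,\infty)$. Eliminating $v$ from $(H-z)(u,v)^T=(f_1,f_2)^T$ gives

$$
\big[\mathcal A+(\omega-z)(\omega+z+Y)\big]u=(\omega+z)f_1+T^*f_2 . \tag{6}
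$$

**Lemma 3.** *Let $u_0=\sqrt Y$ and $\hat u_0=u_0/\|u_0\|$.*

1. *$\mathcal Au_0=0$ and $\mathcal A\ge0$. The operator $H$ has no spectrum in $(-\omega,\omega)$.*
2. *$\mathcal A_1$ has exactly one negative eigenvalue and is nonnegative on odd functions. Moreover, $\ker L_1=\operatorname{span}\{\phi_x\}$.*
3. *For real $u\in H^1$, $\langle u,\mathcal A_1u\rangle\ge-\beta^2\langle\hat u_0,p_0u\rangle^2$.*

**Proof.** The frame components of $\phi$ are $u_0=N/|\phi|$ and a function $v_0$. The equation $H\phi=\omega\phi$ gives $\mathcal Au_0=0$ and $T^*v_0=Yu_0$. As $u_0>0$, we have $\mathcal A\ge0$. For $|z|<\omega$ the operator in (6) is therefore strictly positive, which proves part 1.

If $L_1(u,v)^T=0$, then $\mathcal A_1u=0$ and $v=Tu/(2\omega)$. For the solution $\phi_x$ we have $u=N'/(2|\phi|)$, which is odd and has one zero. Sturm's oscillation theorem gives part 2.

For part 3 we use the Vakhitov–Kolokolov argument. By (6), the identity $L_1\partial_\omega\phi=\phi$ yields $\mathcal A_1u_2=p_0u_0$, where $u_2=\partial_\omega N/(2|\phi|)$. Hence

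$$
\langle u_2,\mathcal A_1u_2\rangle=\int\frac{4\omega^2\,\partial_\omega N}{(2-N)^2}\,dx=\omega^2\frac{d}{d\omega}\int\frac Y\omega\,dx=-2\Big(\vartheta+\frac\omega\beta\Big)<0 .
$$

By part 2, the form of $\mathcal A_1$ is nonnegative on the $\mathcal A_1$-orthogonal complement of $u_2$. Therefore

$$
\langle u,\mathcal A_1u\rangle\ge\frac{\langle u,\mathcal A_1u_2\rangle^2}{\langle u_2,\mathcal A_1u_2\rangle}=-\frac{\vartheta}{\vartheta+\omega/\beta}\langle\hat u_0,p_0u\rangle^2 .
$$

The fraction is at most $\beta^2$, because $\vartheta\le\tan\vartheta=\beta/\omega$. ∎

The operator $H$ is reflectionless, and its resolvent can be written explicitly.

**Lemma 4.** *For nonreal $z$, put $k=\sqrt{1-z}\sqrt{1+z}$ and $\varrho=\sqrt{1-z}/\sqrt{1+z}$, with principal roots. The operator $G(z)=q^T(H-z)^{-1}q$ has the kernel*

$$
\frac{\omega+z}{\omega-z}\,\varrho\,e^{-k|x-x'|}\Big(\psi+\frac\chi\varrho\Big)(x_>)\Big(\psi-\frac\chi\varrho\Big)(x_<), \tag{7}
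$$

*where $x_>=\max(x,x')$ and $x_<=\min(x,x')$. For every $s\in L^2$, the spectral measure of $H$ in the state $qs$ vanishes on $(-1,\omega)$.*

**Proof.** The potential of $\mathcal A$ is $u_0''/u_0=\beta^2-2\omega Y-\frac34Y^2$. So the operator in (6) equals

$$
-\partial_x^2+k^2-(\omega+z)Y-\tfrac34Y^2 .
$$

Let $W=\sqrt{1-z}\cos\theta+\sqrt{1+z}\sin\theta$. By (5), this operator maps $u_z=e^{-kx}W$ to

$$
Ye^{-kx}\big[(k+\sin2\theta)\,\partial_\theta W-(z+\cos2\theta)W\big]=0 .
$$

The Wronskian of $u_z(x)$ and $u_z(-x)$ is $-2u_z(0)u_z'(0)=2k(\omega-z)$. The resulting Green function, inserted in (6), gives (7). Thus $G$ continues analytically across $(-1,\omega)$, and Stieltjes inversion proves the last claim. ∎

By Lemma 3, $L_0$ is invertible and $P(H)\ge0$. For $\kappa\notin(-\infty,0]$ we may therefore define the compact Birman–Schwinger operator

$$
K(\kappa)=q^TF_\kappa(H)q .
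$$

**Lemma 5.** *Let $\operatorname{Re}\nu\ge0$ and $\nu\ne0$. Then $\nu\in\sigma(\mathcal L)$ if and only if $1\in\sigma(K(\kappa))$. The solutions of (4) correspond to those of $K(\kappa)s=s$ through $s=q^Ta$ and $b=(P(H)+\kappa)^{-1}qs$.*

**Proof.** For such $\nu$ we have $\kappa\notin(-\infty,0]$. System (4) reads $(P(H)+\kappa)b=Qa$, $a=L_0b$, which gives the correspondence. If $1-K$ is invertible, then

$$
(\nu-\mathcal L)^{-1}=\mathcal R+\mathcal R\binom0q(1-K)^{-1}(q^T,0)\,\mathcal R,\qquad \mathcal R=\frac1{P(H)+\kappa}\begin{pmatrix}\nu+2\rho&L_0\\\omega-H&\nu\end{pmatrix}. \tag{8}
$$

∎

## 4. The real unstable eigenvalue

Since $L_0$ is indefinite, the eigenvalues of $K(\kappa)$ need not be monotone in $\kappa$. We show that they cross the level $1$ only downwards when $\kappa\le8h\omega$, and never reach it for larger $\kappa$.

In the frame, write $a=(u,v)^T$ and $b=(w,y)^T$. The equations $a=L_0b$ and $(H-\omega)a+\kappa b=qs$ become

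$$
\begin{aligned}
T^*v&=Yu+\sqrt g\,s-\kappa w,&\qquad Tu&=2\omega v-\kappa y,\\
T^*y&=u+(p-2\omega)w,&\qquad Tw&=v+2\Omega y .
\end{aligned} \tag{9}
$$

We abbreviate $\ell=4\omega\Omega+\kappa$.

### 4.1 The sign of the crossing

**Lemma 6.** *If $0\le\kappa\le8h\omega$, every nonzero real solution of (4) satisfies $\langle a,b\rangle>0$.*

**Proof.** Put $\tau=2\omega w-u$. From (9),

$$
T\tau=\ell y,\qquad 2\omega T^*y=pu+(Y-2h)\tau .
$$

Pairing the second identity with $\tau$ gives

$$
\langle\tau,pu\rangle=\frac{2\omega}{\ell}\|T\tau\|^2-\langle\tau,(Y-2h)\tau\rangle .
$$

Using $2\omega v=Tu+\kappa y$, we obtain

$$
\begin{aligned}
2\omega\langle a,b\rangle&=\|u\|^2+\langle u,pw\rangle+\kappa\|y\|^2\\
&=\|u\|^2+\frac{\langle u,pu\rangle}{2\omega}+\frac{\ell+\kappa}{\ell^2}\|T\tau\|^2-\frac{\langle\tau,(Y-2h)\tau\rangle}{2\omega}.
\end{aligned}
$$

The function $\ell^2-4\omega^2(\ell+\kappa)$ is convex in $\kappa$ and equals $-16\omega^2\Omega h$ at both $\kappa=0$ and $\kappa=8h\omega$. Hence $(\ell+\kappa)/\ell^2\ge1/(4\omega^2)$. Also $\|T\tau\|^2\ge2\omega\langle\tau,Y\tau\rangle$, because $\mathcal A\ge0$. It follows that $2\omega\langle a,b\rangle\ge\|u\|^2$.

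Finally, $u\neq0$. This follows from Lemma 5 if $\kappa>0$, and from Lemma 3 if $\kappa=0$. ∎

### 4.2 A semibounded comparison operator

For $\kappa>0$, let $\mu_1(\kappa)\ge\mu_2(\kappa)\ge\dots$ be the max–min values of the self-adjoint operator $K(\kappa)$. Put $c=2h-\kappa/(2\omega)$, $c_+=\max(c,0)$, and

$$
\mathcal S(\kappa)=\mathcal A_1+\kappa+\frac{\kappa}{2\omega}\,p+\frac{\kappa\ell}{4\omega^2}\,p\,(\mathcal A+\kappa+c_+p)^{-1}p .
$$

**Lemma 7.** *Let $\kappa>0$.*

1. *$\mu_2(\kappa)<1$, and $K(\kappa)<1$ on odd functions.*
2. *If $\mathcal S(\kappa)>0$, then $\mu_1(\kappa)<1$.*
3. *If $c\ge0$ and $\mathcal S(\kappa)$ has a negative direction, then $\mu_1(\kappa)>1$.*

**Proof.** Given $s$, solve (9). Then $Ks=\sqrt g\,u$. Applying $T^*$ to the right-hand column of (9) gives

$$
(\mathcal A+\kappa)u+\kappa pw=2\omega\sqrt g\,s,\qquad(\mathcal A+\kappa+2hp)w-pu=\sqrt g\,s .
$$

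After multiplication by $p^{-1/2}$, this is a system for $\sqrt p\,u$ and $\sqrt p\,w$ that involves only the positive operator $B=p^{-1/2}(\mathcal A+\kappa)p^{-1/2}$. Solving it,

$$
K=\sqrt{g/p}\;J(B)\sqrt{g/p},\qquad J(t)=\frac{2\omega(t+c)}{t^2+2ht+\kappa}.
$$

Let

$$
J_0(t)=t+\frac\kappa{2\omega}+\frac{\kappa\ell}{4\omega^2(t+c_+)} .
$$

Since $\ell/(4\omega^2)=1-c/(2\omega)$, we have $(t+c)J_0(t)\le t^2+2ht+\kappa$ for $t>0$, with equality if $c\ge0$. Moreover, $\sqrt p\,J_0(B)\sqrt p=\mathcal S+2\omega g$. Hence

$$
K\le2\omega\sqrt g\,(\mathcal S+2\omega g)^{-1}\sqrt g ,
$$

with equality if $c\ge0$. By the Birman–Schwinger principle, the right-hand side has as many eigenvalues $\ge1$ (respectively $>1$) as $\mathcal S$ has eigenvalues $\le0$ (respectively $<0$). This proves parts 2 and 3. Part 1 follows from $\mathcal S\ge\mathcal A_1+\kappa$ and Lemma 3. ∎

### 4.3 Uniqueness and growth rate

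**Theorem 8.** *For all parameters at which $\Psi_-$ exists, $\mathcal L$ has exactly one positive eigenvalue,*

$$
\nu_*=\sqrt{\rho^2+\kappa_*}-\rho .
$$

*The number $\kappa_*$ depends only on $\Omega$ and $h$, and*

$$
\frac{8h\omega\beta^2}{3+2\beta^2}<\kappa_*<4h\omega\min\{2,\,3\beta^2\}. \tag{10}
$$

*The eigenvalues $\nu_*$ and $0$ are algebraically simple. The eigenfunction of $\nu_*$ satisfies $\gamma^0a(-x)=a(x)$.*

**Proof.** *Step 1: $\mu_1>1$ at the left end of (10).* At this value of $\kappa$ we have $c>0$ and $\kappa/c=\frac43\omega\beta^2$. From $(\mathcal A+\kappa+cp)^{-1}\le(cp)^{-1}$ we get

$$
\mathcal S\le\mathcal A_1+\frac\kappa c(c+p).
$$

Now $c+p<p_0$, $gY=2N^2$ and $N\ge\beta^2\operatorname{sech}^2\beta x$. Therefore

$$
\langle u_0,\mathcal Su_0\rangle<-4\omega\int N^2+\frac{4\beta\kappa}c\le-\frac{16}3\omega\beta^3+\frac{16}3\omega\beta^3=0 .
$$

Lemma 7 gives $\mu_1>1$.

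*Step 2: a criterion for $\mu_1<1$.* Write $\kappa=4h\omega\alpha$. For real $u\neq0$, put $X=\langle\hat u_0,p_0u\rangle$ and $Z=\langle\hat u_0,u\rangle$, so that $\langle\hat u_0,pu\rangle=X-2hZ$. By the Cauchy–Schwarz inequality and $\mathcal A\hat u_0=0$,

$$
\langle pu,(\mathcal A+\kappa+c_+p)^{-1}pu\rangle\ge\frac{(X-2hZ)^2}{\kappa+2c_+(1-h)} .
$$

Together with Lemma 3 and $p>2\Omega$, this gives

$$
\langle u,\mathcal Su\rangle>-\beta^2X^2+\frac{\kappa(\omega+\Omega)}\omega Z^2+\frac{\kappa\ell}{4\omega^2}\,\frac{(X-2hZ)^2}{\kappa+2c_+(1-h)} .
$$

Minimizing over $Z$, we find $\langle u,\mathcal Su\rangle>(\Gamma^{-1}-\beta^2)X^2$, where

$$
\Gamma=\frac{\omega\alpha+(1-h)(1-\alpha)_+}{\alpha(\Omega+h\alpha)}+\frac h{\alpha(\omega+\Omega)} .
$$

So $\mu_1<1$ whenever $\Gamma\le\beta^{-2}$. We verify this in three cases, using $h<\omega$.

- If $\alpha\ge2$, then $\Gamma\le\frac\omega{\omega+h}+\frac h{2\omega}\le1$.
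- If $\alpha=3\beta^2\in[1,2)$, then $\Gamma\le1+\frac1{3\beta^2}\le\beta^{-2}$.
- If $\alpha=3\beta^2<1$, put $e=h(1-\alpha)<\omega(1-\alpha)$. The first term of $\Gamma$ equals $\frac{\omega\alpha+1-\alpha-e}{\alpha(\omega-e)}$, which increases with $e$. Here $\omega(1+\omega)>1$, so $(1-\omega)/\omega<\beta^2$. Hence $\Gamma\le\frac2\alpha+\frac{1-\omega}{\omega\alpha^2}\le\frac7{9\beta^2}$.

*Step 3: uniqueness.* By Lemmas 5 and 7, positive eigenvalues of $\mathcal L$ correspond to the solutions of $\mu_1(\kappa)=1$. At such a point $\mu_1$ is simple, and its normalized eigenfunction $s$ is even. Step 2 shows that $\kappa<8h\omega$. By Lemma 6,

$$
\mu_1'(\kappa)=-\langle qs,L_0(P(H)+\kappa)^{-2}qs\rangle=-\langle a,b\rangle<0 .
$$

The continuous function $\mu_1$ thus crosses the level $1$ only downwards. By Steps 1 and 2 it does so exactly once, within the interval (10).

*Step 4: simplicity.* Both $\nu=\nu_*$ and $\nu=0$ are geometrically simple, with eigenvector $(a,\nu b)$ given by (4). The vector $((\nu+2\rho)b,a)$ is an eigenvector of $\mathcal L^*$ with the same eigenvalue. The inner product of the two is $2(\nu+\rho)\langle a,b\rangle$, which is positive by Lemma 6. This excludes a Jordan chain. ∎

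In the notation of [3], (10) implies $\frac85h\omega<\Lambda^2<12h\omega$ on the entire branch. This is consistent with the limits obtained there, namely $\Lambda^2\sim4h\omega$ as $h\to0$ and $\Lambda^2\to3(1-\Omega)$ as $\lambda\to0$. Lemma 6 at $\kappa=0$ also shows that the longer translational Jordan chain, left as a possibility in [3], never occurs on the subcritical branch.

## 5. Spectral enclosure and absence of oscillatory instability

It remains to study nonreal eigenvalues. We have $\|Q\|=\|g\|_\infty$, which equals $1/\omega$ for $\omega\le\frac12$ and $4(1-\omega)$ for $\omega\ge\frac12$. Define

$$
\zeta_0=(1+\omega)\Big(1+\tilde\omega-\frac2{3\sqrt3}\|Q\|\Big),\qquad y_0=h+\tfrac12\|Q\| .
$$

The following enclosure is the driven counterpart of the bounds in [4].

**Proposition 9.** *Assume $\zeta_0>0$. If $\kappa$ is nonreal and $1\in\sigma(K(\kappa))$, then*

$$
\operatorname{Re}\kappa\le-\zeta_0,\qquad|\operatorname{Re}\sqrt\kappa|\le y_0 .
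$$

**Proof.** Let $Ks=s$ with $\|s\|=1$, and let $dm(E)$ be the spectral measure of $qs$. Its mass is at most $\|Q\|$, and $\int F_\kappa\,dm=1$. The imaginary part of this identity gives $\int(E-\tilde\omega)|P+\kappa|^{-2}dm=0$. Hence

$$
1=\int\frac{(E-\tilde\omega)\,t}{|P(E)+\kappa|^2}\,dm,\qquad t=P(E)-P(-1)=(E-\Omega)^2-(1+\Omega)^2 .
$$

By Lemma 4, the integrand is nonpositive on the support of $m$, except where $E-\Omega>1+\Omega$.

Put $\Delta_0=\frac2{3\sqrt3}(1+\omega)\|Q\|$, so that $\zeta_0=P(-1)-\Delta_0$. Suppose that $\operatorname{Re}\kappa>-\zeta_0$. We can then choose $\Delta$ with

$$
\Delta_0<\Delta\le\min\{P(-1)+\operatorname{Re}\kappa,\ (1+\Omega)^2\}.
$$

Where $E-\Omega>1+\Omega$, we have $|P+\kappa|\ge t+\Delta$ and

$$
E-\tilde\omega\le(1+\omega)\frac{E-\Omega}{1+\Omega}\le(1+\omega)\sqrt{\frac{t+\Delta}\Delta}.
$$

The integrand is therefore at most

$$
\frac{(1+\omega)\,t}{\sqrt\Delta\,(t+\Delta)^{3/2}}\le\frac{2(1+\omega)}{3\sqrt3\,\Delta}.
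$$

Integration gives $1\le\Delta_0/\Delta$, a contradiction.

For the second bound, $\sqrt\kappa$ is an eigenvalue of $\left(\begin{smallmatrix}0&L_0\\-L_1&0\end{smallmatrix}\right)$. The symmetric part of this operator has norm $\frac12\|L_0-L_1\|=y_0$. ∎

In the weakly relativistic regime, the rest of the complex plane can be excluded as well. The difficulty is the resonance of $H$ at $-1$. As in the undriven problem [6], it is the sign of its contribution that prevents a bifurcation.

**Lemma 10.** *There is an absolute constant $c_0\in(0,\frac12]$ with the following property. If $1-\omega\le c_0\Omega$, then $\operatorname{Re}K(\kappa)\le\frac12$ for every nonreal $\kappa$ with $\operatorname{Re}(h^2-\kappa)\ge1$.*

**Proof.** Below, $C$ denotes absolute constants. We have $\omega\ge\frac23$, $\lambda^2\le c_0\Omega$ and $\beta^2\le2c_0\Omega$. By (2), $|\chi|\le\lambda\psi$, $\|\psi\|^2\le C\beta$ and $\|x\psi\|^2\le C/\beta$.

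Let $\eta=\sqrt{h^2-\kappa}$, so that $\operatorname{Re}\eta\ge1$. Partial fractions give

$$
K=\frac12\sum_\pm\Big(1\pm\frac h\eta\Big)G(\Omega\pm\eta).
$$

The real parts of the two coefficients $1\pm h/\eta$ are positive and add up to $2$. Their imaginary parts are at most $h|\operatorname{Im}\eta|$ in modulus, while $\|G(\Omega\pm\eta)\|\le\|Q\|/|\operatorname{Im}\eta|$. These imaginary parts thus contribute at most $h\|Q\|\le4c_0$. It suffices to prove that $\operatorname{Re}G(\Omega\pm\eta)\le C\sqrt{c_0}$.

For $z=\Omega+\eta$, we have $|\omega+z|/|\omega-z|\le|\varrho|^{-2}$ and $|\varrho|^2\ge\Omega/3$. The kernel (7) is then bounded by $C\Omega^{-1/2}\psi(x)\psi(x')$. Hence $\|G(z)\|\le C\beta/\sqrt\Omega\le C\sqrt{c_0}$.

For $z=\Omega-\eta$, we have $\operatorname{Re}z<0$, so $|\omega+z|\le|\omega-z|$ and $|\varrho|\ge1$. Moreover,

$$
\frac{\omega+z}{\omega-z}\,\varrho=-\frac{2\lambda^2}k+\frac{\lambda^2}\varrho+\frac{1-\lambda^4}{\varrho(1-\lambda^2\varrho^{-2})},
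$$

and the last two terms together have modulus at most $3$. Since $\operatorname{Re}k>0$, we also have $|1-e^{-k|x-x'|}|\le|k||x-x'|$. So (7) equals

$$
-\frac{2\lambda^2}k\,\psi(x)\psi(x')
$$

plus a kernel bounded by $(6+2\lambda^2|x-x'|)\psi(x)\psi(x')$. The rank-one term has nonpositive real part. The remainder has Hilbert–Schmidt norm at most $C(\beta+\lambda^2)\le C\sqrt{c_0}$. ∎

**Theorem 11.** *Suppose that one of the following conditions holds:*

- *(a) $\zeta_0>0$ and $\rho^2>y_0^2+y_0^4/\zeta_0$;*
- *(b) $1-\omega\le c_0\Omega$, with $\rho>0$ arbitrary.*

*Then the spectrum of $\mathcal L$ in $\operatorname{Re}\nu\ge0$ consists exactly of the simple eigenvalues $0$ and $\nu_*$.*

*The inequality $\zeta_0>0$ holds on the whole subcritical branch when $\Omega\ge3/10$. Condition (a) holds on the whole branch when $\Omega\ge1/2$ and $\rho\ge3(1-\Omega)$.*

**Proof.** By Theorem 8, only nonreal $\nu$ with $\operatorname{Re}\nu\ge0$ must be excluded. For such $\nu$, the number $\kappa=\nu(\nu+2\rho)$ is nonreal and satisfies

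$$
(\operatorname{Im}\kappa)^2\ge-4\rho^2\operatorname{Re}\kappa .
$$

If $\nu\in\sigma(\mathcal L)$ and $y=\operatorname{Re}\sqrt\kappa$, Proposition 9 gives $\operatorname{Re}\kappa<0$ and

$$
(\operatorname{Im}\kappa)^2=4y^2(y^2-\operatorname{Re}\kappa)\le-4\big(y_0^2+y_0^4/\zeta_0\big)\operatorname{Re}\kappa .
$$

Under (a), these two inequalities are incompatible.

Under (b), we have $\Delta_0\le2\Omega$, so $h^2+\zeta_0=(1+\Omega)^2-\Delta_0\ge1$. In particular $\zeta_0>0$. Proposition 9 then gives $\operatorname{Re}(h^2-\kappa)\ge1$, and Lemma 10 shows that $1\notin\sigma(K(\kappa))$.

Now let $\Omega\ge0.3$. If $\omega\le\frac12$, then

$$
\omega(1+\tilde\omega)\ge\omega(1.6-\omega)\ge0.39>\tfrac2{3\sqrt3}.
$$

If $\omega\ge\frac12$, then $\zeta_0\ge(1+\omega)(2\Omega-0.27)$. In both cases $\zeta_0>0$. When $\Omega\ge\frac12$, we get $\zeta_0>1$ and $y_0\le2(1-\Omega)\le1$. Thus $y_0^2+y_0^4/\zeta_0\le8(1-\Omega)^2$. ∎

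The flow preserves the space $\mathcal X=\{U\in H^1:\gamma^0U(-x)=U(x)\}$, which does not contain the translational mode.

**Corollary 12.** *Under (a) or (b), the soliton $\Psi_-$ is a hyperbolic equilibrium of (3) in $\mathcal X$, with a one-dimensional unstable manifold. Its local stable manifold is a smooth hypersurface. Solutions on this hypersurface converge to the soliton exponentially, and all other nearby solutions leave a fixed neighbourhood of it.*

**Proof.** On symmetric functions, $L_0$ and $L_1$ are invertible. So $\nu_*$ is the only spectral point with $\operatorname{Re}\nu\ge0$. We show that (8) remains bounded as $|\nu|\to\infty$ in this half-plane.

With $\xi=E-\Omega$, we have $P(E)+\kappa=(\nu+\rho)^2+\xi^2-r^2$. For $|\xi|\ge r$, its modulus is at least $\rho\max\{|\nu+\rho|,\sqrt{\xi^2-r^2}\}$. For $|\xi|<r$, it is at least $|\nu+\rho|^2-r^2$. Hence $\mathcal R$ is uniformly bounded.

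Next, let $\eta^2=h^2-\kappa=r^2-(\nu+\rho)^2$. The modulus $|\xi^2-\eta^2|$ dominates both $2|\xi||\operatorname{Im}\eta|$ and $|\eta||\operatorname{Im}\eta|$. Therefore

$$
\|K\|\le\frac{\|Q\|}{|\operatorname{Im}\eta|}\Big(\frac12+\frac h{|\eta|}\Big),\qquad|\operatorname{Im}\eta|\ge\rho-o(1).
$$

Under (a), this gives $\limsup\|K\|\le\|Q\|/(2\rho)<1$. Under (b), Lemma 10 applies where $\operatorname{Re}\eta^2\ge1$. Elsewhere $|\operatorname{Im}\eta|\to\infty$, so $\|K\|\to0$. In both cases $(1-K)^{-1}$ is uniformly bounded.

By the Gearhart–Prüss theorem [13], a $C_0$-semigroup on a Hilbert space decays exponentially if the resolvent of its generator is uniformly bounded on $\operatorname{Re}\nu\ge0$. Thus $e^{t\mathcal L}$ decays exponentially on the spectral complement of $\nu_*$. This holds in $L^2$, and hence also in the domain $H^1$ of $\mathcal L$.

The time-one map is therefore a smooth local diffeomorphism of $\mathcal X$ with a hyperbolic fixed point and one expanding direction. The stable manifold theorem in Banach spaces [14] gives the conclusion. ∎

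## 6. Conclusion

Our results can be summarized as follows.

1. *General instability.* Every subcritical solitary wave of (3) has at least $m_1+m_2\ge1$ positive eigenvalues. It is nonlinearly unstable when $f$ is smooth. The proof needs no explicit profile, symmetry or nondegeneracy.
2. *Exact real count.* For Eq. (1) and all admissible parameters, there is exactly one positive eigenvalue. It is simple, and $\nu_*(\nu_*+2\rho)$ lies between $\frac85$ and $12$ times $h\omega(1-\omega^2)$.
3. *Complete unstable spectrum.* Under either condition of Theorem 11, this eigenvalue is the only unstable one. Among symmetric solutions, the soliton then has a stable manifold of codimension one.

*Future work.* We have not excluded additional nonreal unstable eigenvalues when both (a) and (b) fail. This leaves open the case of weak damping away from the weakly relativistic regime, and the region $\zeta_0\le0$, which lies in $\Omega<3/10$. It is also open whether one of the two unstable orbits of $\Psi_-$ converges to the supercritical soliton, as the simulations in [2] suggest.
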